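# Error threshold in codes with a finite number of interacting spins: the square-root correction at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of the Ising $p$-spin model is calculated at the border of its ferromagnetic phase, for every finite $p\ge3$ and every positive temperature. At the border it has a correction of exact order $\sqrt N$, where $N$ is the number of spins. We express the coefficient, and the whole crossover in a window of width $N^{-1/2}$, through the Parisi solution. Inside the window a typical sample is either entirely ferromagnetic or entirely non-ferromagnetic, and we find the probability of each outcome. At any fixed coupling below the border the correction is at most of order $N^{1/3}\ln^5N$. No assumption on replica symmetry breaking is made. Saakian's formulas for the Random Energy Model are recovered as $p\to\infty$.

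## 1. Introduction

**Error threshold.** Sourlas [1] observed that a message of $N$ spins can be encoded by its $p$-spin products. After transmission through a Gaussian channel, decoding becomes the statistical mechanics of a spin glass with a ferromagnetic bias. The error threshold is the border of the ferromagnetic phase.

For $p\to\infty$ the system is Derrida's Random Energy Model (REM) [2]. Saakian [3], continuing [4], found that its free energy has a $\sqrt N$ correction at this border, and that the weight of the transmitted message crosses over as an error function. He proposed the subdominant free energy as the mark of a universality class, and asked for the class of codes with a finite number of interacting spins. For unrestricted codes the corresponding $\sqrt N$ term is the channel dispersion, and finer expansions are known [5]. They do not apply to a code with fixed $p$.

**Finite $p$.** The calculation in [3] uses the independence of the energy levels and the fact that the ferromagnet is a single configuration. Both properties are lost at finite $p$. The transition remains of first order, but replica symmetry can be broken on both sides of it [6].

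The bulk free energy follows from the Parisi formula [7,8]. The shape of the border near the triple point has recently been analysed in [9]. Central limit theorems are known for even interactions in a field and inside a Curie–Weiss ferromagnetic phase [10]. A limit theorem centred at the finite-$N$ mean does not decide which of two coexisting phases wins. For that, the mean of each phase is needed with error $o(\sqrt N)$. Aronow and Lopatto [11] recently reached such precision for the Sherrington–Kirkpatrick model in zero field, bounding its correction by $O(N^{1/3})$. Selection of phases by Gaussian fluctuations is known in random-field models without replica symmetry breaking [12]. We know of no derivation of the correction at the border between ferromagnet and spin glass for finite $p\ge3$.

**Method.** We use Guerra's interpolation for fractional moments [13]. From [11] we take the following ideas: to optimize the order parameter at each interpolation time, to control overlaps by the optimality conditions and the Brascamp–Lieb inequality, and to pass from fractional moments to the mean. We carry this scheme over to fixed magnetization and to all $p\ge3$, including odd $p$. We then find the joint law of the free energies at different magnetizations and control their maximum.

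In section 2 we define the model and state the result. In section 3 we derive the finite size corrections in each phase. Section 4 treats the competition between ferromagnetic states. In section 5 we obtain the behaviour at the border and the REM limit.

## 2. The $p$-spin model

**Spin formulation.** Fix $p\ge3$ and $0<\beta<\infty$. As in [3], let

$$\mathcal H(\sigma)=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},\qquad Z=\sum_{\sigma\in\{\pm1\}^N}e^{-\beta\mathcal H(\sigma)},\tag{1}$$

with independent Gaussian couplings of mean $JN/\binom Np$ and variance $N/(2\binom Np)$. Write $m(\sigma)=N^{-1}\sum_i\sigma_i$ and $R=N^{-1}\sigma\cdot\sigma'$. Split $Z=Z_F+Z_G$ according to whether $|m|>1/3$ or $|m|\le1/3$.

Put $b^2=\beta^2/2$ and $\xi(x)=b^2x^p$. Let $H_g(\sigma)=bN^{-(p-1)/2}g\cdot\sigma^{\otimes p}$, where $g$ is a standard Gaussian tensor. Its covariance is $N\xi(R)$. A *slice* is a nonempty set $\Sigma_m=\{\sigma:m(\sigma)=m\}$. We shall work with

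$$Z=\sum_me^{X_m+N\beta Jm^p},\qquad X_m=\ln\sum_{\sigma\in\Sigma_m}e^{H_g(\sigma)},\qquad X_*=\ln\sum_\sigma e^{H_g(\sigma)}.\tag{2}$$

The means and covariances of the exponents in (1) and (2) differ by $O(1)$ uniformly. By Gaussian interpolation, $\mathbb E\ln Z$ changes by $O(1)$, and expectations of smooth test functions of $N^{-1/2}(\ln Z_F,\ln Z_G)$ change by $O(N^{-1/2})$. It is therefore enough to treat (2).

**Parisi formulation.** Set $S=\xi'(1)$ and

$$q(s)=(s/S)^{1/(p-1)},\qquad\theta(s)=\int_0^sq=\sup_{x\ge0}(sx-\xi(x)).$$

For a distribution function $\alpha$ on $[0,S]$, with primes denoting derivatives in $h$, define

$$\begin{gathered}\partial_s\Phi_\alpha+\tfrac12(\Phi_\alpha''+\alpha\Phi_\alpha'^2-1)=0,\qquad\Phi_\alpha(S,h)=\ln2\cosh h,\\ \mathcal P(\alpha,h)=\Phi_\alpha(0,h)+\tfrac12\xi(1)+\tfrac12\int\theta\,d\alpha .\end{gathered}\tag{3}$$

This is the Parisi functional in the variable $s=\xi'(q)$. We use three known facts.

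* **F1** [7,14]. In a field $h$, $N^{-1}\mathbb E\ln\sum_\sigma e^{H_g(\sigma)+Nhm(\sigma)}$ tends to $P(h)=\min_\alpha\mathcal P(\alpha,h)$. The expected Gibbs average of $H_g/N$ tends to $b^2(1-\int q^pd\alpha)$, with $\alpha$ the minimizer.
* **F2** [15]. We have $|\Phi_\alpha'|\le1$ and $0<\Phi_\alpha''\le1$. Both $\Phi_\alpha$ and $\Phi'_\alpha$ are uniformly Lipschitz in $\alpha\in L^1$. The function $\Phi_\alpha(0,h)$ is strictly convex in the pair $(\alpha,h)$.
* **F3** [16]. If $X$ is a convex Lipschitz function of a Gaussian vector, then $F(a)=a^{-1}\ln\mathbb Ee^{aX}$ is convex, with $F(0)=\mathbb EX$ and $F'(0)=\frac12\operatorname{Var}X$.

Write $P=P(0)$. The bulk free energy of a slice and the position of the border are

$$f(m)=\inf_h\,[P(h)-hm],\qquad\beta J_c=\min_{0<m\le1}\frac{P-f(m)}{m^p}.\tag{4}$$

Let $M$ be the set of minimizers in the second formula. These are the magnetizations that coexist with $m=0$.

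For $0\le m<1$, the function $\mathcal P(\alpha,h)-hm$ has a unique minimizer $(\alpha_m,h_m)$. By uniqueness it is continuous in $m$, and $h_0=0$. Let $dy_s=\alpha_m\Phi_{\alpha_m}'ds+dW_s$ with $y_0=h_m$, and put

$$\Gamma_m(s)=\mathbb E\,\Phi'_{\alpha_m}(s,y_s)^2,\qquad D_m(s)=\int_0^s(q-\Gamma_m),\qquad v_m=-\min D_m .$$

Then $\Gamma_m(0)=m^2$ and $\Gamma_m'=\mathbb E\Phi_{\alpha_m}''^2\in(0,1]$. Linearizing (3) gives the first variation $\frac12\int D_m\,d(\alpha-\alpha_m)$. Hence $d\alpha_m$ is carried by the minimizers of $D_m$, and there $q=\Gamma_m\ge m^2$. By F2,

$$\mathcal P(\alpha,h)-hm\ge f(m)+\tfrac12\int(D_m+v_m)\,d\alpha,\tag{5}$$

with equality up to $O(\|\alpha-\alpha_m\|_1^2)$ when $h=h_m$.

Let $s_m$ be the lowest point of the support of $d\alpha_m$. Suppose $s_m>0$, as is the case for $m>0$. Minimality gives $\Gamma_m'(s_m)\le q'(s_m)$. Below $s_m$ the process $\Phi''_{\alpha_m}(s,y_s)$ is a martingale, so $\Gamma_m$ is convex, while $q$ is strictly concave. Thus $\Gamma_m>q$ on $[0,s_m)$.

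This forces $s_0=0$. It also shows that $s_m$ is the first minimizer of $D_m$, and is therefore lower semicontinuous in $m$. As the bottom of the support it is upper semicontinuous, so it is continuous.

With $\phi_m(z)=\Phi_{\alpha_m}(s_m,h_m+z)$ and $z$ centred Gaussian of variance $s_m$, we have

$$v_m=\operatorname{Var}\phi_m(z)-\theta(s_m),\qquad b^2m^{2p}\le v_m\le b^2 .\tag{6}$$

The bounds follow from $m^2\le\Gamma_m\le1$. Finally, let $k_{mm'}(c)=\operatorname{Cov}(\phi_m(z),\phi_{m'}(z'))$ for a centred Gaussian pair with variances $s_m,s_{m'}$ and covariance $c$. Define

$$V(m,m')=\max_{0\le c\le\sqrt{s_ms_{m'}}}[k_{mm'}(c)-\theta(c)],\qquad\text{so that }V(m,m)=v_m.\tag{7}$$

**Main result.** We shall see that $V$ is the covariance of a centred Gaussian process $(G_m)_{m\in M}$. Put

$$G^*_j=\sup_m\,(G_m+\beta jm^p),$$

where the supremum is over a countable dense subset of $M$.

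**Theorem.** *Let $p\ge3$ and $0<\beta<\infty$.*

*(a) For $J=J_c+j/\sqrt N$ with fixed real $j$, the variable $(\ln Z-NP)/\sqrt N$ converges in law to $\max(0,G_j^*)$, and*

$$\mathbb E\ln Z=NP+\sqrt N\;\mathbb E\max(0,G_j^*)+o(\sqrt N).\tag{8}$$

*The coefficient is finite and strictly positive.*

*(b) For the same $J$, the weight $Z_F/Z$ converges in law to a variable equal to $1$ with probability $\mathbb P(G_j^*>0)$ and to $0$ otherwise.*

*(c) For fixed $0\le J<J_c$, $\ \mathbb E\ln Z=NP+O(N^{1/3}\ln^5N)$.*

*(d) There are absolute constants $p_0,c,C>0$ such that, for all $p\ge p_0$ and all $\beta$, the set $M$ is one point $m_c$, and $1-m_c\le Ce^{-cp}$.*

Whenever $M=\{m_c\}$, the formulas are elementary. With $v=v_{m_c}$, $\zeta=\beta jm_c^p/\sqrt v$ and $\mathcal N$ the standard normal distribution function,

$$\mathbb P(G_j^*>0)=\mathcal N(\zeta),\qquad\mathbb E\max(0,G_j^*)=\sqrt v\,[\mathcal N'(\zeta)+\zeta\mathcal N(\zeta)].\tag{9}$$

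**Jump of the magnetization.** For odd $p$ the function $\xi$ is not convex. The following estimate keeps us away from the overlaps where this matters.

**Lemma 1.** *$M$ is a nonempty compact subset of $(m_-,1)$, where $m_-=0.367$ for $p=3$ and $m_-=1/2$ for $p\ge4$.*

*Proof.* Let $\chi_m=\Phi''_{\alpha_m}(0,h_m)$. Itô's formula gives

$$\chi_m=1-\Gamma_m(S)+\int_0^S\alpha_m\Gamma_m'=1-\int q\,d\alpha_m.$$

The convex function $P(h)$ is touched from above at $h_m$ by $\mathcal P(\alpha_m,\cdot)$. Hence $P'$ is Lipschitz, $P'(h_m)=m$, and $P''(h_m)\le\chi_m$ almost everywhere. Thus $f'(m)=-h_m$ and $dh_m\ge dm/\chi_m$.

Since $P(h)$ is differentiable, the magnetization in the field $h_m$ concentrates at $m$. Let $\operatorname{ent}(m)$ be the entropy of one spin with mean $m$. The usual bound on a Gaussian maximum shows that the energy in F1 is at most $b\sqrt{2\operatorname{ent}(m)}$. On the support of $d\alpha_m$ we have $q\ge m^2$, so $1-q^p\ge(1-q)(1+m^2)$. Therefore

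$$\chi_m\le1-m^2,\qquad\chi_m\le\frac{\min\{1,\sqrt{2\operatorname{ent}(m)}/b\}}{1+m^2}.\tag{10}$$

Put $\gamma=\min(1,\sqrt{2\ln2}/b)$. Integrating twice gives $P-f(m)\ge(m^2/2+m^4/12)/\gamma$. So the ratio in (4) diverges at $0$. It increases near $1$, because $h_m\to\infty$. Hence $M$ is a nonempty compact subset of $(0,1)$.

Since $f(1)\ge0$ and $\mathbb EX_*\le\gamma^{-1}\ln\mathbb E\sum_\sigma e^{\gamma H_g}$, we have $\beta J_c\le P\le2\ln2/\gamma$. Consequently

$$\frac{m^2}2+\frac{m^4}{12}\le2\ln2\;m^p\qquad(m\in M).\tag{11}$$

For $p\ge4$ this gives $m>0.6$. For $p=3$, the decreasing function $1/(2m)+m/12$ exceeds $1.389>2\ln2$ at $m=0.368$. ∎

Fix $I=[m_-,m_+]$ with $m_+<1$ and $M$ in its interior. Two configurations with magnetizations in $I$ have $R\ge2m_--1$. For such $R$, and for $q(s)\ge m_-^2$,

$$\Delta(R,s):=\xi(R)-sR+\theta(s)\ge c\,(R-q(s))^2.\tag{12}$$

Indeed, $\Delta=b^2(R-q)^2\sum_{i=0}^{p-2}(i+1)q^iR^{p-2-i}$. For $p\ge4$ we have $R\ge0$. For $p=3$ the sum is $R+2q\ge2m_--1+2m_-^2>0$.

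Below, $c$ and $C$ denote positive constants that may depend on $p$, $\beta$ and $I$, and $\ell=\ln N$.

## 3. Finite size corrections in a single phase

**Interpolation.** Let $\Sigma$ be a slice with $m\in I$, or the whole cube, for which we set $m=0$. Let $F(a)$ be the function of F3 for $X_m$ or $X_*$ respectively.

Take $0<a\le1/2$ and a measure $\mu$ on $[0,S]$ of mass $1-a$. Put $\alpha(s)=a+\mu[0,s]$. For $t\in[0,1]$ and $\tau=1-t$, define $\Psi(s,x,y)$, with $x$ a tensor and $y\in\mathbb R^N$, by

$$\partial_s\Psi+\frac\tau2\left(\operatorname{tr}\nabla_y^2\Psi+\alpha|\nabla_y\Psi|^2-N\right)=0,\qquad\Psi(S,x,y)=\ln\sum_{\sigma\in\Sigma}e^{H_x(\sigma)+\sigma\cdot y}.\tag{13}$$

For step functions $\alpha$ the Cole–Hopf formula solves (13), and Hölder's inequality shows that $\Psi$ is convex in $(x,y)$. General $\alpha$ is reached by approximation, as in one dimension [15]. At fixed $N$, differentiating (13) shows that the derivatives of $\Psi$ in $(x,y)$ are bounded and continuous in $\alpha\in L^1$.

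Run the diffusion $dY_s=\tau\alpha u_sds+\sqrt\tau\,dW_s$, where $u_s=\nabla_y\Psi(s,x,Y_s)$. Then draw $\sigma$ with weights proportional to $e^{H_x(\sigma)+\sigma\cdot Y_S}$. Let $\mathbb E_s$ denote conditioning on $x$ and on the path up to time $s$, so that $u_s=\mathbb E_s\sigma$. Under this conditioning, let $\Omega_s$ be the covariance matrix of $\sigma$, and let $R_s$ be the overlap of two independent copies of $\sigma$.

For $K_s=\nabla_y^2\Psi(s,x,Y_s)$, Itô's formula gives $du=\sqrt\tau K\,dW$ and

$$K_s=\mathbb E_s\Big[K_S+\tau\int_s^S\alpha K^2\Big],\quad\Omega_s=\mathbb E_s\Big[K_S+\tau\int_s^SK^2\Big],\quad\alpha(s)\Omega_s\preceq K_s\preceq\Omega_s.\tag{14}$$

Suppose $\mu$ is carried by $[r,S]$. Take the trace in (14) and integrate by parts, and do the same for the Hessian in $x$. This gives the first two of the identities

$$\begin{aligned}\operatorname{tr}\nabla_y^2\Psi(r)&=N\,\mathbb E_r\Big[1-aR_r-\int R_s\,d\mu\Big],\\ \operatorname{tr}\nabla_x^2\Psi(r)&=N\,\mathbb E_r\Big[\xi(1)-a\xi(R_r)-\int\xi(R_s)\,d\mu\Big],\\ \partial_\tau\Psi(r)&=-\frac N2\,\mathbb E_r\int(s-r)R_s\,d\mu.\end{aligned}\tag{15}$$

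For the third, linearize (13) to get $\partial_\tau\Psi(r)=\frac12\mathbb E_r\int_r^S(\operatorname{tr}K_s+\alpha|u_s|^2-N)\,ds$. By (14) the integrand equals $-N\mathbb E_s\int_{(s,S]}R_{s'}d\mu(s')$.

For a function $\kappa$ with $\kappa(0)=0$, put

$$U=\Psi(r,x,y)+\frac{\tau N}2\Big(\xi(1)-r+\int\kappa\,d\mu\Big).\tag{16}$$

We evaluate it at $x=\sqrt t\,g$ and $y=\sqrt\tau\,z$, where $z$ has independent centred Gaussian coordinates of variance $r$. By Gaussian integration by parts, $d/dt$ acts under the expectation as $\mathcal L=-\partial_\tau+\frac12\operatorname{tr}\nabla_x^2-\frac r2\operatorname{tr}\nabla_y^2$. From (15),

$$\mathcal LU=-\frac N2\mathbb E_r\Big[\int\big(\xi(R_s)-sR_s+\kappa(s)\big)d\mu+a\big(\xi(R_r)-rR_r\big)\Big].\tag{17}$$

For two such systems with the same $x$, let $R$ be the overlap of their conditionally independent spins. With the conditioning on $x$ and both fields,

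$$\nabla_xU\cdot\nabla_xU'=N\,\mathbb E[\xi(R)\mid\cdot\,],\qquad\nabla_yU\cdot\nabla_yU'=N\,\mathbb E[R\mid\cdot\,].\tag{18}$$

Now take $r=0$ and $A_t(\mu)=a^{-1}\ln\mathbb Ee^{aU}$, so that $A_1(\mu)=F(a)$. Let $\langle\cdot\rangle$ average over $g$ with weight proportional to $e^{aU}$, and then over $Y$ and the spins. Equations (17) and (18) give

$$\partial_tA_t(\mu)=-\frac N2\int\langle\xi(R_s)-sR_s+\kappa(s)\rangle\,d\mu.\tag{19}$$

**Concentration of the overlap.** Write $\Gamma(s)=\langle R_s\rangle=\langle|u_s|^2\rangle/N$. Then $N\Gamma'=\tau\langle\operatorname{tr}K^2\rangle$. Variances in the next lemma refer to $\langle\cdot\rangle$.

**Lemma 2.** *Let $\kappa$ be convex, with $\kappa'$ $L$-Lipschitz and $\kappa'(S)=1$. Let $a\ge N^{-1/2}$ and $t<1$, and let $\mu$ minimize $A_t$. Then $\Gamma=\kappa'$ at the nonzero points of $\operatorname{supp}\mu$, and $\Gamma(0)\le\kappa'(0)$ if $0\in\operatorname{supp}\mu$. For $T=\{s\in\operatorname{supp}\mu:\Gamma(s)=\kappa'(s)\le Ls\}$,*

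$$\int_T\operatorname{Var}R_s\,d\mu\le\frac{C_L\,\ell^4}{\tau N^{2/3}a^{1/3}}.\tag{20}$$

*Proof. Step 1: optimality.* The first variation of $A_t$ is $\frac{\tau N}2\int D\,d(\delta\mu)$, where $D(s)=\int_0^s(\kappa'-\Gamma)$. So $\mu$ is carried by the minimizers of $D$. The point $S$ is not one of them, since $\Gamma(S)<1$. This proves the first claim.

Let $s\in T$. Minimality to the right of $s$ gives $\Gamma'(s)\le L$, that is, $\langle\operatorname{tr}K_s^2\rangle\le LN/\tau$. Minimality to the left gives $\int_{r'}^s(\Gamma(s)-\Gamma)\le L(s-r')^2/2$. Taking $r'=2r-s$ and using that $\Gamma$ increases, we get

$$\Gamma(s)-\Gamma(r)\le2L(s-r)\qquad(s/2\le r\le s).$$

*Step 2: the Hessian in the direction $\sigma$.* Let $\bar\alpha(s)=s^{-1}\int_0^s\alpha$, with $\bar\alpha(0)=\alpha(0)$. We claim that

$$B(s):=\langle\sigma\cdot K_s\sigma\rangle=\langle\operatorname{tr}K_s\Omega_s\rangle+\langle u_s\cdot K_su_s\rangle\le\frac{CN\ell^2}{\tau\bar\alpha(s)}\qquad(s\in T).\tag{21}$$

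The first term is at most $LN/(\tau\alpha(s))$, by (14) and Step 1. The second vanishes if $s=0$, so let $s>0$.

If a bounded vector $e$ is known at time $r$, then $w(s')=\langle e\cdot K_{s'}e\rangle$ satisfies $w'=-\tau\alpha\langle|Ke|^2\rangle\le-\tau\alpha w^2/\langle|e|^2\rangle$ for $s'>r$. Since $\alpha$ increases,

$$\langle e\cdot K_se\rangle\le\frac{\langle|e|^2\rangle}{\tau(s-r)\bar\alpha(s)}.$$

Put $r_i=s(1-2^{-i})$ for $1\le i\le n=\lceil\log_2N\rceil$. Write $u_s$ as the sum of $e_1=u_{r_1}$, the increments $e_i=u_{r_i}-u_{r_{i-1}}$ for $2\le i\le n$, and $e_{n+1}=u_s-u_{r_n}$. For $i\le n$, Step 1 and $\Gamma(s)\le Ls$ give $\langle|e_i|^2\rangle\le4LN(s-r_i)$. Hence $\langle e_i\cdot K_se_i\rangle\le4LN/(\tau\bar\alpha(s))$. For the last piece use $\|K_s\|\le N$ and $\langle|e_{n+1}|^2\rangle\le2LS$. The triangle inequality for the seminorm $\langle e\cdot K_se\rangle^{1/2}$ proves (21).

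*Step 3: log-concavity.* Take as reference the standard Gaussian law for $g$, Brownian motion of variance $\tau$ for $Y$, and counting measure for $\sigma$. By (13), the Girsanov exponent of $Y$ is $\int\alpha\,d\Psi(s,x,Y_s)$ plus a constant. After integration by parts, the joint density is proportional to

$$\exp\Big(\sqrt tH_g(\sigma)+\sigma\cdot Y_S-\int\Psi(s,\sqrt t\,g,Y_s)\,d\mu(s)\Big).$$

Given $\sigma$, the law of $(g,Y)$ is therefore log-concave. We deduce that for bounded $\varphi$,

$$\operatorname{Var}\int\varphi(s)\,\sigma\cdot u_s\,d\mu\le\int\varphi^2B\,d\mu.\tag{22}$$

First let $\mu$ have finitely many atoms $\mu_i$ at positive times, and let $\varphi$ be continuous. The Brascamp–Lieb inequality [17] states that, for a density $e^{-\mathcal V}$ with $\nabla^2\mathcal V\succ0$, the variance of a function $O$ is at most the mean of $\nabla O\cdot(\nabla^2\mathcal V)^{-1}\nabla O$.

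Let $\Psi_i$ be $\Psi$ at the $i$th atom, viewed as a function of $g$ and the values of $Y$ at the atoms and at $S$. Let $\hat\sigma_i$ be the direction that moves the $i$th value of $Y$ by $\sigma$. Then $\nabla^2\mathcal V\succ\sum\mu_i\nabla^2\Psi_i$, and our observable has gradient $\sum\mu_i\varphi_i\nabla^2\Psi_i\hat\sigma_i$. By Cauchy–Schwarz, for every vector $e$,

$$(e\cdot\nabla O)^2\le(e\cdot\nabla^2\mathcal V\,e)\sum_i\mu_i\varphi_i^2\,\sigma\cdot K_i\sigma .$$

This bounds the variance conditional on $\sigma$. The conditional mean does not depend on $\sigma$, because sign changes (for the cube) or permutations (for a slice) act transitively and preserve the law. Approximating first $\mu$ and then $\varphi$ gives (22).

*Step 4: from averages to single levels.* Put $Q_s=|u_s|^2/N$ and $\hat Q_s=\sigma\cdot u_s/N$. For $r\le s$,

$$N^2\langle(R_r-Q_r)^2\rangle=\langle\operatorname{tr}\Omega_r^2+2u_r\cdot\Omega_ru_r\rangle\le2B(r)/\alpha(r),$$

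$$\langle(u_r\cdot(u_s-u_r))^2\rangle\le N^2\langle(\hat Q_r-Q_r)^2\rangle=\langle u_r\cdot\Omega_ru_r\rangle\le B(r)/\alpha(r).$$

Also $Q_s\ge Q_r+2u_r\cdot(u_s-u_r)/N$.

Divide $[0,S]$ into $O(\ell)$ blocks $\{\rho/2<\alpha\le\rho\}$, where $\rho=2^{-i}\ge a$. A block is an interval of $\mu$-mass at most $\rho$. Put $\epsilon=C\ell^2/(N\tau a\rho)$. For $r\le s$ in $T$ and in the same block, the preceding bounds show that $R_s-Q_s$, $(\hat Q_r-Q_s)_+$ and $(Q_r-\hat Q_s)_+$ have mean squares at most $\epsilon$.

Cut the block, starting from the left, into intervals of length $\delta=(N\rho^2)^{-1/3}$. Let $T_0,T_1,\dots$ be their intersections with $T$. On $T_k$ we have $\bar\alpha\ge\max(a,k\delta\rho/2S)$, so

$$B/N^2\le\epsilon_k:=\frac{C\ell^2}{N\tau\max(a,k\delta\rho)}.$$

For $s\in T_k$, bound $Q_s$ from below and from above by the $\mu$-averages of $\hat Q$ over $T_k^-=T_k\cap[0,s]$ and $T_k^+=T_k\cap[s,S]$, up to the errors just estimated. These averages have means within $L\delta$ of $\Gamma(s)$. By (22) their variances are at most $\epsilon_k/\mu(T_k^\pm)$. Thus

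$$\operatorname{Var}R_s\le C\Big(\epsilon+\delta^2+\sum_\pm\min\{1,\epsilon_k/\mu(T_k^\pm)\}\Big).$$

The points $s\in T_k$ with $\mu(T_k^-)\le y$ have mass at most $y$, and likewise for $T_k^+$. So each minimum integrates over $T_k$ to at most $\int_0^1\min(1,\epsilon_k/y)\,dy\le C\ell\epsilon_k$. Summing over $k$, the block contributes at most

$$C\rho\delta^2+\frac{C\ell^3}{N\tau}\Big(\frac1a+\frac\ell{\delta\rho}\Big).$$

Here $\rho\delta^2=1/(N\delta\rho)=N^{-2/3}\rho^{-1/3}$. Summing over the blocks gives (20). ∎

**Free energy of each phase.**

**Lemma 3.** *For the cube,*

$$\mathbb E|X_*-NP|\le CN^{1/3}\ell^5.\tag{23}$$

*For every slice with $m\in I$ and all $0\le a\le N^{-2/7}$,*

$$\big|F(a)-Nf(m)-Nav_m/2\big|\le CN^{3/7}\ell^5.\tag{24}$$

*Proof. Step 1: the endpoint $t=0$.* For a slice and any $h$, we have $\sum_{\Sigma}e^{\sigma\cdot y}\le e^{-Nhm}\prod_i2\cosh(h+y_i)$. By comparison in (13),

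$$\Psi(r,0,y)\le\sum_i[\Phi_\alpha(r,h+y_i)-hm].\tag{25}$$

For the cube this is an equality with $h=0$.

For a slice, choose $h$ with $\Phi_\alpha'(0,h)=m$. Such $h$ is bounded uniformly in $\alpha$ and $m\in I$. We show that (25) at $r=0$, $y=0$ then loses at most $C\ell$.

Itô's formula shows that $\Psi(0,0,0)\ge\mathbb E[\Psi(S,0,Y_S)-\frac12\int\alpha|w|^2]-NS/2$ for every bounded control $w$, where $dY=\alpha w\,ds+dW$. Use independent copies of the one-dimensional control $\Phi_\alpha'(s,h+Y_{s,i})$, which attains equality in the corresponding formula for $\Phi_\alpha$. The loss is at most $\mathbb E[\lambda(h)-\Psi(S,0,Y_S)]$, where

$$\lambda(\eta)=\sum_i\ln2\cosh(\eta+Y_{S,i})-N\eta m.$$

By Newton's inequalities, the weights of the slices form a log-concave sequence. So some uniform field makes our slice the heaviest, and $\Psi(S,0,Y_S)\ge\min\lambda-\ln(N+1)$.

Now $\lambda'(h)$ is a sum of $N$ independent bounded centred variables. Outside an exponentially unlikely event, $\lambda''\ge cN$ on $[h-1,h+1]$ and $|\lambda'(h)|<cN$. Then $\lambda(h)-\min\lambda\le\lambda'(h)^2/(2cN)$, which has bounded mean. On the exceptional event, use the bound $CN+2\sum_i|Y_{S,i}|$. This proves the claim.

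*Step 2: two modifications of $\theta$.* Since $q$ is not Lipschitz at $0$, we cannot take $\kappa=\theta$ in Lemma 2. Choose $s_*>0$ with $s_*<q(s_*)\le m_-^2$. Let $\kappa_\pm(0)=0$, let $\kappa_\pm'=q$ on $[s_*,S]$, and on $[0,s_*]$ put

$$\kappa_-'(s)=q(s_*)\min\Big(1,\frac{ps}{2s_*}\Big),\qquad\kappa_+'(s)=q(s_*)\Big[1-\frac4{3p}\min\Big(1,2-\frac{2s}{s_*}\Big)\Big].$$

Each derivative is Lipschitz and nondecreasing, has the same integral over $[0,s_*]$ as $q$, and crosses $q$ once in $(0,s_*)$. Hence $\kappa_-\le\theta\le\kappa_+$, with equality at $0$ and on $[s_*,S]$.

The function $A(t)=\min_\mu A_t(\mu)$ is Lipschitz. Almost everywhere its derivative is (19) evaluated at a minimizer. On $T$, the integrand in (19) equals

$$\xi(\Gamma)-\max_{r\in[0,S]}(r\Gamma-\kappa(r))+O(\operatorname{Var}R_s).$$

Take $L$ large. For $\kappa_-$, the whole support lies in $T$, and the maximum is at least $\xi(\Gamma)$.

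For $\kappa_+$, the maximum is at most $\xi(\Gamma)$. The support points outside $T$ lie in $[0,s_*/2]$, where $\kappa_+$ is linear. At those points $s\Gamma=\kappa_+(s)$, so the integrand is $\langle\xi(R_s)\rangle=b^2N^{-p}\langle|\mathbb E_s\sigma^{\otimes p}|^2\rangle\ge0$.

Integrate (20) over $t$, using the trivial bound when $\tau<1/N$. With $\mathcal E(a)=C(N/a)^{1/3}\ell^5$, we obtain

$$F(a)\ge A(0)-\mathcal E(a)\ \text{ for }\kappa_-,\qquad F(a)\le A(0)+\mathcal E(a)\ \text{ for }\kappa_+.$$

*Step 3: lower bound.* The function $D_m+\kappa_--\theta+v_m$ equals $v_m$ at $0$, and we claim it is nonnegative. This is clear on $[s_*,S]$. On $[0,s_*]$ it decreases for a slice, since $\kappa_-'\le m^2\le\Gamma_m$. It increases there for the cube, since $\Gamma_0(s)\le s\le\kappa_-'(s)$. As $d\alpha$ has mass at least $a$ at $0$, inequality (5) and Step 1 give

$$F(a)\ge Nf(m)+Nav_m/2-\mathcal E(a).\tag{26}$$

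*Step 4: the cube.* We have $s_0=0$, so $v_0=0$. Moreover $D_0>0$ on $(0,s_*]$, because $\Gamma_0(s)\le s<q(s)$ there. Hence $d\alpha_0$ has an atom $a_0>0$ at the origin and no mass in $(0,s_*]$.

The choice $\mu=d\alpha_0-a\delta_0$ with $\kappa_+$ gives $F(a)\le NP+\mathcal E(a)$ for $a=a_0/4$ and $a=a_0/2$. This bounds $\mathbb E(X_*-NP)_+$. By F3, $F(0)\ge2F(a_0/4)-F(a_0/2)$, and (26) completes the proof of (23).

*Step 5: a slice.* Take $\kappa=\theta$ and $\mu=(1-a)\,d\alpha_m$. By (12), the derivative (19) is nonpositive. Then (25) and the expansion following (5) give

$$F(a)\le N\big[f(m)+av_m/2+Ca^2\big].$$

The function $e(a)=F(a)-Nf(m)-Nav_m/2$ is convex. With $a_1=N^{-2/7}$, both $e(a_1)$ and $e(2a_1)$ are $O(N^{3/7}\ell^5)$. On $[0,a_1]$, the function $e$ lies above the line through these two values and below $CNa^2$. This proves (24). ∎

Write $\tilde X_m=(X_m-Nf(m))/\sqrt N$. For a fixed real $m\in I$, this means the nearest slice in $I$. The variable $\tilde X_m$ is a $b$-Lipschitz function of $g$, so it is uniformly sub-Gaussian about its mean. Putting $a=\lambda/\sqrt N$ in (24) gives $\mathbb E\tilde X_m\to0$ and $\mathbb Ee^{\lambda\tilde X_m}\to e^{\lambda^2v_m/2}$ for all $\lambda\ge0$. Hence $\tilde X_m$ converges, with all moments, to a centred Gaussian of variance $v_m$.

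## 4. Competition of ferromagnetic states

**Joint normality.** Convexity lets us pass from one slice to several. The last step of the next proof is the idea behind second order Poincaré inequalities [18].

**Lemma 4.** *For fixed $m_1,\dots,m_n\in I$, every limit law of $(\tilde X_{m_1},\dots,\tilde X_{m_n})$ is Gaussian.*

*Proof.* Let $X=\tilde X_{m_i}$, and write $g=W_1$ for a Brownian motion $W$. Put $w_s=\mathbb E[\nabla X\mid W_s]$, $\Theta_s=\mathbb E[\nabla^2X\mid W_s]\succeq0$ and $\bar w=\int_0^1w_s\,ds$. Then $X-\mathbb EX=\int w\,dW$ and $dw=\Theta\,dW$. Two applications of Itô's formula give

$$\mathbb E(X-\mathbb EX)^3=6\iint_{r<s}\mathbb E\,w_r\cdot\Theta_sw_s=3\,\mathbb E\,\bar w\cdot\nabla^2X\,\bar w.$$

The left side tends to zero.

Fix $r<1$ and a small $\delta$. Resample the Brownian bridge on $[r,r+\delta]$. This preserves $W_1$ and changes $\bar w$ into a copy $\bar w'$. Since $\nabla^2X\succeq0$, the difference $d=\bar w-\bar w'$ satisfies

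$$\mathbb E\,d\cdot\Theta_{r+\delta}d=\mathbb E\,d\cdot\nabla^2X\,d\le4\,\mathbb E\,\bar w\cdot\nabla^2X\,\bar w\to0.$$

We have $|\nabla X|\le b$. Gaussian integration by parts and Bessel's inequality then bound the Hilbert–Schmidt norms of $\Theta_s$ and $\nabla\Theta_s$ independently of $N$, for $s$ away from $1$. Hence $\Theta_{r+\delta}-\Theta_r=O(\delta^{1/2})$ and $d=\Theta_r\omega+O(\delta^2)$, both in $L^4$. Here $\omega$, the integral of the difference of the two bridges, is Gaussian with covariance $\delta^3\mathrm{Id}/6$ and is independent of $W_r$. Thus

$$\mathbb E\,d\cdot\Theta_{r+\delta}d=\frac{\delta^3}6\,\mathbb E\operatorname{tr}\Theta_r^3+O(\delta^{7/2}).$$

Letting $N\to\infty$ and then $\delta\to0$, we see that the operator norm of $\Theta_r$ tends to zero in $L^3$.

This property passes to every linear combination of the $\tilde X_{m_i}$. For such a combination, the Poincaré inequality gives $\operatorname{Var}|w_r|^2\le4\mathbb E|\Theta_rw_r|^2\to0$. So the quadratic variation $\int_0^1|w_r|^2dr$ is bounded and asymptotically deterministic. The martingale central limit theorem completes the proof. ∎

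**Comparison with independent spins.** Consider any family of slices in $I$, with a distinguished member $o$. Let $(z_m)$ and $(z_m')$ be independent centred Gaussian families, also independent of $g$, with covariances $c_{mm'}$ and $\theta(c_{mm'})$. Assume $c_{mm}=s_m$ and $q(c_{mm'})\ge m_-^2$. With $N$ independent copies of $(z_m)$, put

$$\Xi_m=N^{-1/2}\sum_{i=1}^N\big(\phi_m(z_{m,i})-\mathbb E\phi_m(z_m)\big).$$

**Lemma 5.** *For fixed $\delta\ge0$,*

$$\mathbb E\Big(\max_m(\tilde X_m+z_m')-\tilde X_o-z_o'-\delta\Big)_+\le\mathbb E\Big(\max_m\Xi_m-\Xi_o-\delta\Big)_++o(1).\tag{27}$$

*Proof.* Take $a=N^{-1/3}$. Define $U_m$ by (16), with $r=s_m$, $\mu=(1-a)d\alpha_m$, $\kappa=\theta$ and fields $z_{m,i}$. Put

$$\tilde U_m=U_m-Nf(m)+\sqrt{tN}\,z_m'+\tau Na\theta(s_m)/2.$$

At $t=1$ this is $\sqrt N(\tilde X_m+z_m')$.

At $t=0$, (25) with $h=h_m$ bounds it by a sum of independent terms. The mean of that sum is $N[\mathcal P(\hat\alpha,h_m)-h_mm-f(m)]$, where $d\hat\alpha=(1-a)d\alpha_m+a\delta_{s_m}$. This is $O(Na^2)$, because $D_m+v_m$ vanishes on the support of $d\hat\alpha$. Each term differs from $\phi_m$ by an $O(a)$-Lipschitz function. Hence $\tilde U_m/\sqrt N\le\Xi_m+\varepsilon_m$ at $t=0$, with $\mathbb E\max_m|\varepsilon_m|\to0$.

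Let $\mathcal L$ now be the operator of the joint interpolation. Let $\Delta_{mm'}$ be the conditional mean of $\Delta(R,c_{mm'})$ for spins from systems $m$ and $m'$. It is nonnegative by (12). By (17) and (18),

$$\mathcal L\tilde U_m\le-\frac{aN}2\Delta_{mm},\qquad\mathcal L\,O(\tilde U)=\sum_m\partial_mO\;\mathcal L\tilde U_m+\frac N2\sum_{m,m'}\partial_m\partial_{m'}O\;\Delta_{mm'}$$

for smooth $O$. In particular $\mathbb E\tilde U_o$ decreases in $t$. It is at most $o(\sqrt N)$ at $t=0$ and, by (24), it is $o(\sqrt N)$ at $t=1$. It follows that $\int_0^1\mathbb E|\mathcal L\tilde U_o|\,dt=o(\sqrt N)$, and that $\tilde U_o/\sqrt N-\Xi_o\to0$ in $L^1$ at $t=0$.

Let $\hat U=a^{-1}\ln\sum_me^{a\tilde U_m}$, which is within $o(\sqrt N)$ of the maximum. With $\pi_m=e^{a(\tilde U_m-\hat U)}$ we get $\mathcal L\hat U\le-\frac{aN}2\sum\pi_m\pi_{m'}\Delta_{mm'}$.

Take $\psi(x)=\epsilon\ln(1+e^{(x-\delta)/\epsilon})$. For large $N$ we have $0\le\psi'\le1$ and $0\le\psi''\le a\sqrt N\psi'$. At the argument $(\hat U-\tilde U_o)/\sqrt N$,

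$$\mathcal L\psi=\frac{\psi'}{\sqrt N}(\mathcal L\hat U-\mathcal L\tilde U_o)+\frac{\psi''}2\Big(\sum\pi_m\pi_{m'}\Delta_{mm'}-2\sum\pi_m\Delta_{mo}+\Delta_{oo}\Big)\le\frac{2|\mathcal L\tilde U_o|}{\sqrt N}.$$

Integrate over $t$, let $N\to\infty$, and then let $\epsilon\to0$. ∎

**Covariance.**

**Lemma 6.** *For fixed $m_1,m_2\in I$, $\ \operatorname{Cov}(\tilde X_{m_1},\tilde X_{m_2})\to V(m_1,m_2)$.*

*Proof.* We use subscripts $1,2$ for $m_1,m_2$, and write $k=k_{m_1m_2}$ and $\bar c=\sqrt{s_1s_2}$. For $0<|c|<\bar c$,

$$0<k''(c)=\mathbb E\phi_1''\phi_2''\le\sqrt{q'(s_1)q'(s_2)}=q'(\bar c)\le q'(|c|).$$

So $k(c)-\theta(|c|)$ is concave on $[-\bar c,\bar c]$. Since $k'\ge k'(0)=m_1m_2$ for $c\ge0$, its maximum is attained at a positive $c$ with $q(c)\ge m_1m_2$, and equals $V$.

*Lower bound.* Apply Lemma 5 to the two slices, with this $c$ and $\delta=0$. Both required covariance matrices are positive semidefinite, because $\theta$ is a power. By Lemma 4, in the limit (27) compares the variances of two centred Gaussians. For any limit point $C_{12}$ of the covariance it gives

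$$v_1+v_2-2C_{12}+\theta(s_1)+\theta(s_2)-2\theta(c)\le\operatorname{Var}\phi_1+\operatorname{Var}\phi_2-2k(c).$$

By (6), $C_{12}\ge V$.

*Upper bound.* Fix $\epsilon>0$, and then a small $a$ independent of $N$. Define $U_i$ by (16), with $r=s_i$, $\mu_i=(1-a)d\alpha_i$ and $\kappa=\theta$. Let the two fields have covariance $c\in[-\bar c,\bar c]$. Put $\Lambda(t,c)=(a^2N)^{-1}\ln\mathbb Ee^{a(U_1+U_2)}$, and let $\langle\cdot\rangle$ be the corresponding tilted average.

Let $R$ be the overlap between the systems and $R^i_s$ the overlap within system $i$. Put $\rho_i=\int\langle\Delta(R^i_s,s)\rangle d\mu_i\ge0$. Then

$$\partial_t\Lambda=\langle\xi(R)-cR\rangle-\frac{\rho_1+\rho_2}{2a},\qquad\partial_c\Lambda=\tau\langle R\rangle,\qquad\partial_c^2\Lambda\ge\tau^2a^2N\operatorname{Var}R.\tag{28}$$

The first two relations follow from (17) and (18). For the third, integrate by parts twice and use $\nabla_y^2e^{aU_i}\succeq a^2e^{aU_i}\mathbb E_{s_i}\sigma\sigma^{\mathsf T}$, which follows from (14).

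Let $\kappa_\epsilon$ be the Legendre transform of $\xi_\epsilon(x)=|\xi(x)|+\epsilon x^2$ on $\mathbb R$. Then $\kappa_\epsilon''\le1/(2\epsilon)$, and $\kappa_\epsilon(c)\ge\theta(|c|)-\epsilon$ for $|c|\le S$. Put $\Lambda^*(t)=\max_c[\Lambda(t,c)-\tau\kappa_\epsilon(c)]$. Almost everywhere, at a maximizer,

$$\frac{d\Lambda^*}{dt}=\langle\xi(R)\rangle-\big[c\langle R\rangle-\kappa_\epsilon(c)\big]-\frac{\rho_1+\rho_2}{2a}.$$

At an interior maximizer, $\langle R\rangle=\kappa_\epsilon'(c)$, so the bracket equals $\xi_\epsilon(\langle R\rangle)$. By (28) and the second derivative test, $\operatorname{Var}R\le1/(2\epsilon\tau a^2N)$. Hence $d\Lambda^*/dt\le C\min\{1,1/(\epsilon\tau a^2N)\}$.

At an endpoint $c=\pm\bar c$ we have $c\langle R\rangle\ge c\kappa_\epsilon'(c)$, so the bracket is at least $\xi(q(\bar c))-C\epsilon$. By Cauchy–Schwarz in (18), $\langle\xi(R)\rangle^2\le\langle\xi(R^1_{s_1})\rangle\langle\xi(R^2_{s_2})\rangle$. The quantity $\langle\xi(R_s^i)\rangle$ increases with $s$, being proportional to the mean square of the martingale $\mathbb E_s\sigma^{\otimes p}$.

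Average it over $[s_i,s_i+\epsilon]$, whose $\mu_i$-mass is bounded below independently of $a$ and $N$. With (12) this gives

$$\langle\xi(R^i_{s_i})\rangle\le\xi(q(s_i))+C\epsilon+C_\epsilon\rho_i.$$

Since $\xi(q(\bar c))^2=\xi(q(s_1))\xi(q(s_2))$, we get $d\Lambda^*/dt\le C\epsilon$ once $a$ is small enough. The two cases together give $\Lambda^*(1)\le\Lambda^*(0)+C\epsilon+o(1)$.

At $t=0$, use (25), the cumulant expansion in $a$, and the expansion following (5):

$$\Lambda^*(0)\le\frac{f(m_1)+f(m_2)}a+\frac{v_1+v_2}2+V+\epsilon+Ca+o(1).$$

At $t=1$, apply F3 to $X_{m_1}+X_{m_2}$ and use Lemma 3:

$$\Lambda^*(1)\ge\frac{f(m_1)+f(m_2)}a+\frac{v_1+v_2}2+\operatorname{Cov}(\tilde X_{m_1},\tilde X_{m_2})-o(1).$$

Let $N\to\infty$, $a\to0$ and $\epsilon\to0$, in this order. ∎

Lemmas 4 and 6 show that $V$ is a covariance, and that the finite-dimensional laws of $\tilde X$ converge to those of $G$.

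**Neighbouring slices.** It remains to show that no exceptional slice wins among the order $N$ candidates.

**Lemma 7.** *For every $\delta>0$ there are finitely many points $m_k$ in the chosen dense subset of $M$, and open sets $\mathcal O_k\ni m_k$ in $I$ of diameter at most $\delta$ that cover $M$, such that*

$$\limsup_{N\to\infty}\mathbb P\big(\tilde X_m>\tilde X_{m_k}+2\delta\text{ for some }k\text{ and some slice }m\in\mathcal O_k\big)\le\delta.\tag{29}$$

*Proof.* In Lemma 5 take $z_m=W(s_m)$ and $z_m'=W'(\theta(s_m))$, with independent Brownian motions $W$ and $W'$. By Jensen's inequality we may delete $z'$ from the left side of (27).

Consider the class of functions $W\mapsto\phi(W(s))$, where $s\le S$, $\phi$ is 1-Lipschitz and $\phi(0)=0$. It is covered by $\exp(Cd^{-1}\ln(1/d))$ brackets of $L^2$ size $d$. To see this, discretize $s$ with step $d^2$, and approximate $\phi$ within $d$ on an interval of length $C\ln(1/d)$ about the origin.

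The square root of this entropy is integrable at $d=0$. The bracketing central limit theorem and maximal inequality [19] therefore apply. They show that $\Xi$ converges in law, in the uniform norm, to a Gaussian process $\Xi^\infty$ with uniformly continuous paths in its canonical metric, and that $\sup|\Xi|$ is bounded in $L^2$.

Give $I$ the metric $|m-m'|+\|\Xi^\infty_m-\Xi^\infty_{m'}\|_2$, which is continuous. Choose a $d$-net $(m_k)$ of $M$ with at most $\exp(Cd^{-1}\ln(1/d))$ points. Let $\mathcal O_k$ be the open balls of radius $2d$ about them.

For small $d$, each $\sup_{m\in\mathcal O_k}(\Xi_m^\infty-\Xi_{m_k}^\infty)$ has mean at most $\delta/2$. Gaussian concentration then bounds the limit of the right side of (27), for the family $\mathcal O_k$, by $Ce^{-c\delta^2/d^2}$. By Markov's inequality and a sum over $k$, the left side of (29) is at most

$$C\delta^{-1}\exp\big(Cd^{-1}\ln(1/d)-c\delta^2d^{-2}\big).$$

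This tends to zero with $d$. ∎

## 5. The border and its universality class

**Unmagnetized configurations.** By the sign symmetry of the disorder,

$$\mathbb Ee^{X_m-X_*}=2^{-N}|\Sigma_m|\le e^{-Nm^2/2}.$$

Choose $0<\eta<1/3$ with $\beta(J_c+1)|m|^p\le m^2/4$ for $|m|\le\eta$. Let $Z_\eta$ be the contribution of these slices to $Z$. Then $\mathbb E[Z_\eta e^{-X_*}]\le N+1$.

With probability tending to one, the slices with $|m|\le N^{-1/3}$ carry at least half of $e^{X_*}$. On them $Nm^p=O(1)$. Together with (23), this gives $\ln Z_\eta=NP+o(\sqrt N)$ in probability.

**The exact border and small deviations from it.** Consider a compact set of magnetizations on which $f(m)+\beta Jm^p<P$. Cover it by finitely many neighbourhoods, in each of which one field $h$ gives $P(h)-hm+\beta Jm^p<P-c$. By F1 and Gaussian concentration, the set contributes at most $e^{N(P-c/2)}$, except with exponentially small probability. A change of $J$ by $O(N^{-1/2})$ does not affect this.

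Now let $J=J_c+j/\sqrt N$. Apart from $Z_\eta$, only the sets $\mathcal O_k$ of Lemma 7 matter. For even $p$ their reflections give an identical contribution. In particular $\ln Z_G=NP+o(\sqrt N)$ in probability. On the sets $\mathcal O_k$,

$$X_m+N\beta Jm^p\le NP+\sqrt N(\tilde X_m+\beta jm^p).$$

Equality holds up to $O(1)$ at the slice nearest to any point of $M$, because $f$ is Lipschitz on $I$.

There are at most $N+1$ slices. By Lemma 7, $(\ln Z_F-NP)/\sqrt N$ is at most $\max_k(\tilde X_{m_k}+\beta jm_k^p)+C\delta$, outside an event of limiting probability at most $\delta$. Up to $o(1)$, it is at least the corresponding maximum over any finite subset of $M$. Lemmas 4 and 6 now show that $G_j^*$ is finite and

$$(\ln Z_F-NP)/\sqrt N\longrightarrow G_j^*\quad\text{in law}.$$

This gives the limit law in (a). The means converge too, since $\ln Z/\sqrt N$ is $b$-Lipschitz in $g$. The coefficient in (8) is positive because $v_m>0$. At $j=0$, by (6), it is at least $\beta m^p/(2\sqrt\pi)$ for every $m\in M$.

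For (b), write

$$H_g(\sigma)=b\sqrt N\,m(\sigma)^pg_0+H^\perp(\sigma),\tag{30}$$

where $g_0$ is the component of $g$ along the normalized constant tensor and is independent of $H^\perp$. The logarithm of the contribution of $m>1/3$, divided by $\sqrt N$, increases in $g_0$ with slope at least $b3^{-p}$. Its density is therefore bounded uniformly in $N$, and so $G_j^*$ has no atoms. Since $N^{-1/2}\ln(Z_F/Z_G)\to G_j^*$ in law, (b) follows.

**Below the border.** Fix $0\le J<J_c$. By the same covering argument, $Z-Z_\eta\le e^{X_*}$ except with exponentially small probability. Also $Z\le e^{X_*+N\beta J}$ always. Jensen's inequality gives $\mathbb E\ln Z\le\mathbb EX_*+\ln(N+2)+o(1)$.

In the other direction, Jensen's inequality and sign symmetry give $\mathbb E\ln Z-\mathbb EX_*\ge N\beta J\,2^{-N}\sum_\sigma m(\sigma)^p\ge0$. With (23), this proves (c).

**The Random Energy Model limit.** In this paragraph all constants are absolute. Removing $g_0$ in (30) does not change $\mathbb EX_m$. So $\mathbb EX_m\le y^{-1}\ln\mathbb E\sum_{\Sigma_m}e^{yH^\perp}$ for $0<y\le1$. For $m\in M$, Lemma 3 and $\beta J_c\le P$ then give

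$$P(1-m^p)\le f(m)\le\operatorname{ent}(m)/y+yb^2(1-m^p).$$

We have $P\ge\ln2$, and $P\ge cb$ by Sudakov's minoration. Hence $c_0\le\gamma P\le2\ln2$ for some $c_0>0$. The choice $y=c_0\gamma/(4\ln2)$ makes $yb^2\le P/2$, and yields $\operatorname{ent}(m)\ge c(1-m^p)$.

By (11) and Lemma 1, $m^{p-1}\ge c$, so $1-m^p\ge cp(1-m)$. Since $\operatorname{ent}(m)\le\frac{1-m}2\ln\frac{2e}{1-m}$, we obtain $1-m\le Ce^{-cp}$ on $M$.

Now (10) gives $\chi_m\le C\gamma e^{-cp}$ on $[\min M,1)$. The second derivative of $\beta J_cm^p$ is at most $2p^2\ln2/\gamma$. For $p\ge p_0$, the function $P-f(m)-\beta J_cm^p$ is therefore strictly convex on this interval. It is nonnegative, so it has only one zero. This proves (d) and completes the proof of the theorem. ∎

By (d) and (6), $m_c^p\to1$ and $v\to\beta^2/2$ as $p\to\infty$. Then (9) gives

$$\mathbb E\max(0,G_0^*)\to\frac\beta{2\sqrt\pi},\qquad\mathbb P(G_j^*>0)\to\frac1{\sqrt\pi}\int_{-j}^\infty e^{-y^2}dy.$$

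These are Eqs. (33) and (38) of [3].

## 6. Conclusion

The square-root class of [3] contains the error threshold of the Gaussian Sourlas code for every finite $p\ge3$ and every positive decoding temperature, whatever the pattern of replica symmetry breaking. At fixed coupling below the threshold, the same model has a strictly smaller subdominant term. The mechanism is that the ferromagnetic free energy fluctuates on the scale $\sqrt N$, the unmagnetized one does not, and each sample takes the larger of the two. When one ferromagnetic state coexists with $m=0$, the probability of the ferromagnetic phase is steepest exactly at the border, where it equals one half.

We proved that the coexisting ferromagnetic state is unique only for $p\ge p_0$. For smaller $p$, statements (a)–(c) hold as given, and uniqueness would reduce them to (9). The exponent $1/3$ in (c) is only an upper bound. Zero temperature and sparse codes are not covered.

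## References

[1] N. Sourlas, Nature **339**, 693 (1989).

[2] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[3] D. B. Saakian, *Error threshold in optimal coding, numerical criteria and classes of universalities for complexity*, Phys. Rev. E **71**, 016126 (2005).

[4] Y. M. Hakobyan, D. B. Sahakyan and M. R. Daj, arXiv:cond-mat/9601092.

[5] V. Strassen, Trans. Third Prague Conf. Inf. Theory, 689 (1962); Y. Polyanskiy, H. V. Poor and S. Verdú, IEEE Trans. Inf. Theory **56**, 2307 (2010); P. Moulin, arXiv:1311.0181.

[6] E. Gardner, Nucl. Phys. B **257**, 747 (1985); P. Gillin, H. Nishimori and D. Sherrington, arXiv:cond-mat/0103292.

[7] M. Talagrand, Ann. of Math. **163**, 221 (2006); D. Panchenko, Ann. Probab. **42**, 946 (2014).

[8] W.-K. Chen, Ann. Statist. **47**, 2734 (2019); H.-B. Chen and V. Issa, arXiv:2603.12033.

[9] H. Nishimori, arXiv:2608.23904; Y. R. Pei, arXiv:2609.37479.

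[10] W.-K. Chen, P. Dey and D. Panchenko, arXiv:1509.07071; P. S. Dey and T. Kang, arXiv:2608.25362.

[11] P. M. Aronow and P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model*, arXiv:2609.09103.

[12] G. Iacobelli and C. Külske, J. Stat. Phys. **140**, 27 (2010).

[13] F. Guerra, Commun. Math. Phys. **233**, 1 (2003); M. Talagrand, J. Stat. Phys. **126**, 837 (2007).

[14] D. Panchenko, Electron. Commun. Probab. **13**, 241 (2008).

[15] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015), and Probab. Theory Relat. Fields **161**, 817 (2015); A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. **144**, 3135 (2016).

[16] W.-K. Chen, arXiv:2311.08351, Theorem 1.

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[18] S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009).

[19] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996, sections 2.5 and 2.14.
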